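\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
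\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Non-standard irreducible cyclic codes]{A short proof of the classification of non-standard irreducible cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-degenerate irreducible cyclic code is non-standard if it has a permutation automorphism outside the group generated by the cyclic shift and the Frobenius map. Feng, Hollmann, Li and Xiang proved that all such codes arise from five families by means of four constructions. Their proof runs through the Aschbacher classes and relies on tables of modular representations and on computer calculations. We give a short proof of the full theorem that needs none of these. We show that a code which cannot be built from a smaller one either has an equally-spaced check polynomial or has a group that is primitive modulo scalars, and we settle the primitive case by linear algebra. The only deep input is the list of primitive permutation groups containing a full cycle.

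\medskip
\noindent{\it Keywords\/}: irreducible cyclic codes, permutation group, non-standard, blocks of imprimitivity.

\smallskip
\noindent{\it MSC (2020)\/}: 94B15, 20B15, 20B25
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $n$ be a positive integer coprime to $p$. A \emph{cyclic code} $C$ of length $n$ over $\F_q$ is an ideal of $\F_q[x]/(x^n-1)$. It is generated by $(x^n-1)/h(x)$ for a unique monic divisor $h(x)$ of $x^n-1$, its \emph{check polynomial}. The code is \emph{irreducible} if $h(x)$ is irreducible, and \emph{non-degenerate} if $h(x)$ has order $n$. We index the coordinates by $\Z_n$ and write $\PAut(C)$ for the group of coordinate permutations that preserve $C$. This group contains the shift $i\mapsto i+1$ and the Frobenius map $i\mapsto qi$. A non-degenerate irreducible cyclic code is \emph{standard} if these two maps generate $\PAut(C)$, and \emph{non-standard} otherwise. It is equivalent to ask whether $\PAut(C)$ lies in the affine group $\AG(n)$ of $\Z_n$, cf.\ Lemma~\ref{lem_model}.

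Non-standard codes were studied by Brison and Nogueira \cite{BN}, in the language of linear recurring sequence subgroups, and by Hollmann \cite{Hol08,Hol22}, who made the link with code automorphisms. Their classification is due to Feng, Hollmann, Li and Xiang \cite[Theorem 1.1]{FHLX}, and it has since been used to show that the exceptional lengths have density zero \cite{FHLX2}. The purpose of this paper is to give a simpler proof of the classification. As in \cite{FHLX}, we identify permutation equivalent codes.

\begin{thm}\label{thm_main}
Let $C$ be a non-degenerate irreducible cyclic code over a finite field of characteristic $p$, of length coprime to $p$. Then $C$ is non-standard if and only if it arises from a code in Examples \ref{exa_rep}--\ref{exa_spaced} by a finite, possibly empty, sequence of Constructions \ref{con_ext}--\ref{con_tensor}, with all alphabets of characteristic $p$.
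\end{thm}

The proof in \cite{FHLX} embeds $\PAut(C)$ in a classical group and applies Aschbacher's theorem. The geometric classes are treated one at a time. The almost simple groups are then handled with the classification of groups containing a regular cyclic subgroup, together with Schur multipliers, Steinberg's tensor product theorem, lower bounds for degrees of representations, the Hiss--Malle tables, explicit matrix generators and Magma.

Of these tools we keep only the list of primitive groups with a regular cyclic subgroup \cite{Jones}, which depends on the classification of finite simple groups. Two observations replace the rest. First, a block of imprimitivity is a group of roots of unity, so it spans a field. The algebra generated by its normal closure then yields the descending or the tensor-product construction directly, and we can reduce to a group that is primitive modulo scalars. Secondly, the stabilizer of a projective point lifts to the stabilizer of a vector. Every dimension bound that we need can be read off from this lifted subgroup, so no representation of a simple group has to be identified.

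Several ideas come from earlier work. The linear model in Lemma~\ref{lem_model} is Hollmann's. The action on projective points and the use of the list of primitive groups are taken from \cite{FHLX}; the list was applied to cyclic codes earlier by Bienert and Klopsch \cite{BK}. Lemma~\ref{lem_homog} and the two reductions in Proposition~\ref{prop_block} are counterparts of \cite[Lemma 5.1 and Propositions 5.8, 5.10, 5.11]{FHLX}. Lemma~\ref{lem_cross} is the basic counting argument of Landazuri and Seitz \cite{LS}, and the use of binomial coefficients in Lemma~\ref{lem_defining} goes back to the theory of affine-invariant codes \cite{KLP,Del}. No result of \cite{FHLX} is assumed.

Section~\ref{sec_prelim} sets up the linear model and records the facts about permutation groups that we quote. Section~\ref{sec_examples} describes the five families and the four constructions, and proves the easy direction of Theorem~\ref{thm_main}. The other direction is proved in Section~\ref{sec_proof}, and Section~\ref{sec_remarks} contains some final comments.

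\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}

All fields lie in a fixed algebraic closure of $\F_p$. Let $C$ be a non-degenerate irreducible cyclic code of length $n$ over $F=\F_q$, and let $\xi^{-1}$ be a root of its check polynomial. Put
\[
U=\la\xi\ra,\qquad V=F(\xi),\qquad m=\dim_FV=\ord_n(q).
\]
The trace representation of $C$ says that
\begin{equation}\label{eqn_trace}
C=\{(c(1),c(\xi),\ldots,c(\xi^{n-1})):\ c\colon V\to F\text{ is $F$-linear}\}.
\end{equation}
Another generator of $U$ gives the same code up to a multiplier. We may therefore speak of the \emph{pair} $(n,q)$, of \emph{dimension} $m$, and call it standard or non-standard.

We identify each element of $V$ with the multiplication map that it defines, so that $V\subseteq\End_F(V)$. The $F$-span of a subgroup $H\le U$ is the subfield $F(H)$, of degree $\ord_{|H|}(q)$ over $F$. Let
\[
G=\cL(n,q)=\{g\in\GL_F(V):\ g(U)=U\}.
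\]
This group contains $U$ and the map $\psi\colon x\mapsto x^q$ of order $m$. For $R\le G$ we write $R_1$ for the stabilizer in $R$ of the vector $1$. Note that $G=UG_1=G_1U$.

\begin{lemma}\label{lem_model}
Label the $i$-th coordinate of $C$ by $\xi^i$.
\begin{itemize}
\item[(1)] The group $G$ acts faithfully on $U$ and induces $\PAut(C)$.
\item[(2)] If $H\le U$ spans $V$, then $N_G(H)=U\la\psi\ra$. In particular, $U\la\psi\ra$ consists of the elements of $G$ that induce members of $\AG(n)$.
\item[(3)] A block of $G$ on $U$ that contains $1$ is a subgroup of $U$, and its images under $G$ are its cosets.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{eqn_trace}, $C^\perp$ is the space of linear relations among the elements of the spanning set $U$. A permutation preserves these relations if and only if it extends to a linear map of $V$.

(2) If $g$ normalizes $H$, then it normalizes the algebra $V$ and acts on it by conjugation as some $\psi^j$. Hence $g(x)=g(1)\psi^j(x)$ for all $x$. The reverse inclusion is clear, and $\AG(n)$ is the normalizer in $S_n$ of the group of shifts.

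(3) Such a block $H$ satisfies $hH=H$ for all $h\in H$, and $U$ is transitive.
\end{proof}

Thus $(n,q)$ is standard if and only if $G=U\la\psi\ra$, a group of order $nm$. A non-standard pair has $m\ge2$. It also has $n\ge5$: for $n\le3$ we have $\AG(n)=S_n$, and for $n=4$ the group $G$ centralizes $-1\in U$ and so induces a subgroup of $\AG(4)$.

\subsection{Group theoretic notation and results}

The following theorem, which builds on work of Feit, is \cite[Theorem 3]{Jones}. We have used $S_4=\PGL_2(3)$, $A_5=\PGL_2(4)$ and $S_5=\PGaL_2(4)$ to move the small cases from (b) to (c).

\begin{thm}\label{thm_cycle}
Let $\Gamma$ be a primitive permutation group of degree $N\ge2$ with a regular cyclic subgroup. Then, up to permutation isomorphism, one of the following holds:
\begin{itemize}
\item[(a)] $N$ is prime and $\Gamma\le\AGL_1(N)$;
\item[(b)] $N\ge6$ and $\Gamma=A_N$ or $S_N$;
\item[(c)] $\PGL_d(r)\le\Gamma\le\PGaL_d(r)$ on the $N=(r^d-1)/(r-1)$ points of $\PG(d-1,r)$, where $d\ge2$ and $(d,r)\ne(2,2)$;
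\item[(d)] $(\Gamma,N)=(\PSL_2(11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
\end{itemize}
\end{thm}

We use these classical properties of the groups in (b)--(d), cf.\ \cite{Atlas,Wilson}.
\begin{itemize}
\item[(P1)] Their point stabilizers are non-abelian. Apart from $S_4$, each is almost simple with a $2$-transitive socle $T$.
\item[(P2)] Every automorphism of $T$ is induced by a permutation of the $N$ points, with three exceptions: $T=A_6$ with $N=6$; $T=\PSL_2(11)$ with $N=11$, where $\Aut(T)=\PGL_2(11)$; and $T=\PSL_d(r)$ with $d\ge3$, where $\Aut(T)$ is the group of collineations and dualities of $\PG(d-1,r)$.
\item[(P3)] A point stabilizer of $M_{11}$ contains $3^2{:}Q_8$, and one of $M_{23}$ contains $2^4{:}\SL_2(4)$. In both subgroups the complement is transitive on the non-identity elements of the normal elementary abelian subgroup.
\item[(P4)] In $\PSL_2(11)$ of degree $11$, a point stabilizer is $A_5$ and a Sylow $11$-normalizer has order $55$. The group preserves a biplane with $11$ lines of size $5$, any two points lying on exactly two lines. The stabilizer of a line has point orbits of sizes $5$ and $6$.
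\end{itemize}
We also use Clifford's theorem, the double centralizer and Skolem--Noether theorems, and Lucas' theorem on binomial coefficients. For the next lemma, compare \cite[Lemma 2.2]{MP}.

\begin{lemma}\label{lem_aut}
Let $\Gamma$ be of type {\rm(b), (c)} or {\rm(d)}, with a regular cyclic subgroup $R$. An automorphism $\alpha$ of $\Gamma$ that centralizes $R$ permutes the point stabilizers.
\end{lemma}
\begin{proof}
All automorphisms of $S_4$ are inner. In the other cases $\alpha$ is conjugation by an element of $\Aut(T)$, so only the exceptions in (P2) need attention. The non-inner automorphisms of $S_6$ fix no $6$-cycle, and a subgroup of order $11$ is self-centralizing in $\PGL_2(11)$.

It remains to show that no duality $\alpha$ of $\PG(d-1,r)$, $d\ge3$, commutes with $R$. If one does, then $R$ is also regular on hyperplanes. Fix a point $x$. It lies on at least three hyperplanes, so $x\in g\alpha(x)$ for at least three elements $g\in R$. For such a $g$, the duality $g\alpha$ commutes with $R$, so every point lies on its image under $g\alpha$. The sesquilinear form $f$ defining $g\alpha$ then satisfies $f(v,v)=0$, whence $f(v,w)=-f(w,v)$ and $(g\alpha)^2=1$. Thus $g^2=\alpha^{-2}$ has three solutions in the cyclic group $R$, which is impossible.
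\end{proof}

\section{Examples of non-standard non-degenerate irreducible cyclic codes}\label{sec_examples}

We state the families and constructions of \cite[Section 3]{FHLX} in terms of pairs.

\begin{example}[Duals of repetition codes]\label{exa_rep}
The pairs $(n,p)$ with $n\ge5$ prime and $\ord_n(p)=n-1$.
\end{example}

\begin{example}[Duals of primitive BCH codes of designed distance 2]\label{exa_whole}
The pairs $(q^m-1,q)$ with $m\ge2$ and $(m,q)\ne(2,2)$.
\end{example}

\begin{example}[Extension ovoid codes]\label{exa_ovoid}
The pairs $((q-1)(q^2+1),q)$, of dimension $4$.
\end{example}

\begin{example}[Duals of Golay codes]\label{exa_golay}
The pairs $(23,2)$ and $(11,3)$, of dimensions $11$ and $5$.
\end{example}

\begin{example}[Equally-spaced check polynomials]\label{exa_spaced}
The pairs $(n,q)$ with $n\ge6$ such that $\ord_n(q)=k\cdot\ord_{n/k}(q)$ for some divisor $k\ge2$ of $n$.
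\end{example}

The input of each construction is a non-standard pair.

\begin{construction}[Extension]\label{con_ext}
Pass from $(n,q)$ to $(nu,q)$, where $u$ divides $(q-1)/\gcd(n,q-1)$.
\end{construction}

\begin{construction}[Lifting]\label{con_lift}
Pass from $(n,q)$ to $(n,q^t)$, where $t$ is coprime to $\ord_n(q)$.
\end{construction}

\begin{construction}[Descending]\label{con_desc}
Pass from $(n,q^r)$ to $(n,q)$, where $r>1$ divides $\ord_n(q)$.
\end{construction}

\begin{construction}[Tensor product]\label{con_tensor}
Pass from $(n,q)$ to $(\lcm(n,s),q)$, where $t=\ord_s(q)>1$ is coprime to $\ord_n(q)$.
\end{construction}

The following is known; we include the short verification.

\begin{proposition}\label{prop_easy}
The pairs in Examples \ref{exa_rep}--\ref{exa_spaced} and the outputs of Constructions \ref{con_ext}--\ref{con_tensor} are non-standard.
\end{proposition}
\begin{proof}
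For the examples we check that $|G|>nm$. In Examples \ref{exa_rep} and \ref{exa_whole}, $G$ is $S_n$ and $\GL_m(q)$ respectively. In Example~\ref{exa_ovoid}, $U$ is the set of nonzero singular vectors of the elliptic quadratic form $x\mapsto x^{q^2+1}+F\in\F_{q^2}/F$, whose isometry group has order $2q^2(q^4-1)$. The Golay codes admit $M_{23}$ and $\PSL_2(11)$. In Example~\ref{exa_spaced} we have $V=\bigoplus_{i=0}^{k-1}\xi^iF(\xi^k)$, and $n/k\ge2$ because $k\le m<n$. Here $G$ contains $\la\xi^k\ra\wr S_k$, extended by the Galois group of $F(\xi^k)/F$ acting coordinatewise. This has order $(n/k)^k(k-1)!\,m$, which exceeds $nm$ for $n\ge6$.

For the constructions, take an element $g$ of the input group that is not affine on $U$. In Construction~\ref{con_desc}, $g$ also belongs to the output group. In the other three, let $E=\F_{q^t}$, with $t=1$ in Construction~\ref{con_ext}. The new group of roots of unity is $US$ for some $S\le E^\times$. An $F$-basis of $V$ is an $E$-basis of $E(U)$, so $g$ extends to an $E$-linear map of $E(U)$, which preserves $US$. This map is not affine on $US$, since it is not affine on $U$.
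\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Until the final paragraph of this section, {\bf $(n,q)$ is a non-standard pair that is not covered by Example~\ref{exa_spaced}}. Let $Z=U\cap F$, the group of scalars in $G$, and use a bar for images in $\bar G=G/Z$. Put
\[
X=U/Z,\qquad N=|X|.
\]
We regard the elements of $X$ as the projective \emph{points} $Fu$, $u\in U$. The group $\bar G$ acts on $X$, with $\bar U$ as a regular cyclic subgroup. The stabilizer of the point $F\cdot1$ in $G$ is $Z\times G_1$, so $G_1$ maps isomorphically onto a point stabilizer of $\bar G$.

\begin{lemma}\label{lem_homog}
\begin{itemize}
\item[(1)] For every normal subgroup $R$ of $G$, the $FR$-module $V$ is a direct sum of isomorphic irreducible modules.
\item[(2)] The group $\bar G$ is faithful on $X$, and $m=\ord_N(q)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The group $U$ is irreducible on $V$. By Clifford's theorem, $V$ is the direct sum of its homogeneous components under $R$, say $k$ in number, and $U$ permutes them transitively. Each is stabilized by $\xi^k$ and so is a vector space over $F(\xi^k)$. Hence $m\ge k[F(\xi^k):F]$. The opposite inequality is trivial, so $m=k\cdot\ord_{n/k}(q)$. If $k\ge2$, then $n$ is composite, as $k\le m<n$. So $n\ge6$ and we are in Example~\ref{exa_spaced}. Therefore $k=1$.

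(2) Under the kernel of $G$ on $X$, the space $V$ is a sum of one-dimensional modules. By (1), this kernel consists of scalars. It follows that $\psi$, which acts on $X$ as the $q$-th power map, still has order $m$ there.
\end{proof}

\subsection{Reduction to the primitive case}

By a \emph{block} we now mean a block $H$ of $G$ on $U$ with $Z<H\le U$. Thus $H$ is a subgroup not contained in $F$, and $H=U$ is allowed. Let $M$ be the normal closure of $H$ in $G$. It is generated by the $G_1$-conjugates of $H$, since $G=G_1U$. It stabilizes every coset of $H$, since $H$ lies in the kernel of the action of $G$ on these cosets. In particular, $M\cap U=H$ and $M=HM_1$.

\begin{proposition}\label{prop_block}
Let $H$ be a block with normal closure $M$. Then one of the following holds:
\begin{itemize}
\item[(1)] $(n,q)$ is obtained from a non-standard pair of smaller dimension by Construction \ref{con_desc} or \ref{con_tensor};
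\item[(2)] $H$ spans $V$, and $M$ is non-abelian.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K=F(H)$, and let $A$ be the $F$-span of $M$ in $\End_F(V)$. The algebra $A$ contains the field $K$ and is normalized by $G$. The subspace $K$ of $V$ is an $A$-submodule, and it is irreducible because $K\subseteq A$. By Lemma~\ref{lem_homog}, $A$ acts faithfully on it. The field $E=\End_A(K)$ commutes with $K$, so it is a subfield of $K$. By the double centralizer theorem, $A\cong\End_E(K)$, with center $E$.

Suppose that $E\ne F$. Then $G$ acts on $E$ by conjugation, and $\psi$ induces a generator of the Galois group of $E/F$. The kernel of this action is $\cL(n,|E|)$, so $G=\cL(n,|E|)\la\psi\ra$. As $G\ne U\la\psi\ra$, the pair $(n,|E|)$ is non-standard. Its dimension is $m/[E:F]$, and it gives $(n,q)$ by Construction~\ref{con_desc}.

Now let $E=F$. Then $A\cong\End_F(K)$ is non-commutative, so (2) holds if $K=V$. Assume that $K\ne V$. The group $G_1$ stabilizes $H$, hence also $K$ and $U\cap K$. If the pair $(|U\cap K|,q)$ were standard, then $G_1$ would act on $K$ by field automorphisms. These normalize $H$, so $M$ would act on $K$ as $H$ does, and $A$ would be commutative. Thus this pair is non-standard, of dimension $[K:F]<m$.

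By the Skolem--Noether theorem, $\xi=\alpha\beta$, where $\alpha\in A$ and $\beta$ centralizes $A$. Since $\xi$ and $\beta$ commute with $K$, so does $\alpha$. As $K$ is its own centralizer in $A$, we get $\alpha\in K$ and hence $\beta\in V$. Put $K'=F(\beta)$. Then $K\cap K'$ is central in $A$ and so equals $F$. Therefore $[K:F]$ and $[K':F]$ are coprime. We have $U\le K^\times K'^\times$, and the subgroup lattice of the cyclic group $V^\times$ is distributive, so
\[
U=(U\cap K)(U\cap K').
\]
Let $s=|U\cap K'|$. Then $\ord_s(q)$ divides $[K':F]$, and it exceeds $1$ because $U\not\subseteq K$. So $(n,q)$ is obtained from $(|U\cap K|,q)$ by Construction~\ref{con_tensor}.
\end{proof}

\begin{proposition}\label{prop_reduce}
Suppose that every block satisfies Proposition \ref{prop_block}\,{\rm(2)}. Then $\bar G$ is primitive on $X$, of type {\rm(b), (c)} or {\rm(d)}.
\end{proposition}
\begin{proof}
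Take a minimal block $H$, with normal closure $M$, and let $Y=H/Z\subseteq X$. The stabilizer $HG_1$ of $H$ induces a primitive group $\Gamma$ on $Y$, with regular cyclic subgroup $\bar H$. The group $\Delta$ induced on $Y$ by $M$ is the normal closure of $\bar H$ in $\Gamma$. Since $U$ normalizes $M$, the group induced by $M$ on each coset $uY$ is a copy of $\Delta$.

\smallskip
\emph{Step 1: $\Gamma$ is not of type {\rm(a)}.} Otherwise $\Delta=\bar H$ has prime order $\ell$, and $\bar M$ is an elementary abelian $\ell$-group by Lemma~\ref{lem_homog}\,(2). Then $M$ normalizes $H$, so $M_1\le\la\psi\ra$ by Lemma~\ref{lem_model}\,(2). As $M=HM_1$ is non-abelian, $M_1=\la\phi\ra$ has order $\ell$, and $|\bar M|=\ell^2$. We have
\[
\xi^j\phi\,\xi^{-j}=w^j\phi,\qquad\text{where } w=\xi/\phi(\xi)\in M\cap U=H.
\]
Here $w\notin Z$, because $\phi$ is non-trivial on $X$. So every subgroup of order $\ell$ of $\bar M$ other than $\bar H$ is conjugate to $\la\bar\phi\ra$ and fixes a point of $X$. Since $\bar H$ fixes no point, it is normal in $\bar G$. Then $M=H$, a contradiction.

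By (P1), either $\Delta=\Gamma=S_4$, or $\Delta$ contains the $2$-transitive simple socle of $\Gamma$. In both cases $\Delta$ is again of type (b), (c) or (d).

\smallskip
\emph{Step 2: $\bar M$ is faithful on $Y$.} Let $D$ be the kernel of $M$ on $Y$. As $Y$ spans $V$, the group $D$ is diagonalizable, hence abelian. So on each $uY$ it induces an abelian normal subgroup of a copy of $\Delta$. If $\Delta$ is almost simple, then $D$ is trivial on $X$ and $D=Z$.

Let $\Delta=S_4$. The same argument shows that $d^2\in Z$ for all $d\in D$. Suppose that $D\ne Z$. The common eigenspaces of $D$ define an $M$-invariant partition of $Y$ with more than one part, so the parts are single points. Hence, for a generator $\theta$ of $H$, the vectors $1,\theta,\theta^2,\theta^3$ form a basis of $V$, with $\theta^4\in F$. In particular $m=4$ and $q$ is odd. If $4\mid q+1$, then $\theta^{q^2-1}=1$, contrary to $m=4$. So $4\mid q-1$, and $\epsilon=\theta^{q-1}$ lies in $F$. Thus $\psi=\diag(1,\epsilon,\epsilon^2,\epsilon^3)$, and $\epsilon$ has order $4$. Choose $g\in M$ that interchanges the first two points of $Y$ and fixes the other two. Then
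\[
g\psi g^{-1}\psi^{-1}=\diag(\epsilon,\epsilon^{-1},1,1)
\]
lies in $D$, and its square is not scalar. This contradiction shows that $D=Z$.

\smallskip
\emph{Step 3: $H=U$.} For $u\in U$, let $\bar M_u$ be the stabilizer in $\bar M$ of the point $Fu$. Conjugation by $\xi$ is an automorphism of $\bar M\cong\Delta$ that centralizes $\bar H$ and maps $\bar M_1$ to $\bar M_\xi$. By Lemma~\ref{lem_aut}, $\bar M_\xi=\bar M_h$ for some $h\in H$. So $\xi h^{-1}$ belongs to
\[
S=\{u\in U:\ \bar M_u=\bar M_1\}.
\]
The relation $\bar M_u=\bar M_v$ is a $G$-invariant equivalence relation on $U$, so either $S=Z$ or $S$ is a block. In the second case $S$ spans $V$ by hypothesis. Then $M_1$ is diagonalizable and hence abelian, contrary to (P1). Therefore $S=Z$ and $\xi\in H$. It follows that $H=U$ and $\bar G=\Gamma$.
\end{proof}

\subsection{The primitive case}

We need three lemmas. The first recognizes the examples from their parameters, and the other two bound $m$ from below.

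\begin{lemma}\label{lem_recog}
Let $(n',q')$ be a non-standard pair of dimension $m$. Suppose that $q=q'^{\,t}$ for some integer $t$, that $n'\mid n$, and that $n'=N\gcd(n',q'-1)$. Then $(n,q)$ is obtained from $(n',q')$ by Construction~\ref{con_lift} followed by Construction~\ref{con_ext}.
\end{lemma}
\begin{proof}
The number $m=\ord_N(q)$ divides $\ord_{n'}(q)=m/\gcd(m,t)$, so $\gcd(m,t)=1$ and we may lift to $(n',q)$. Also $\gcd(q'^{\,m}-1,q-1)=q'-1$, so $\gcd(n',q-1)=n'/N$. Hence $n/n'=|Z|/\gcd(n',q-1)$, which divides $(q-1)/\gcd(n',q-1)$.
\end{proof}

\begin{lemma}\label{lem_cross}
Let $Q\le G_1$ be a non-trivial elementary abelian $\ell$-group whose non-identity elements are permuted transitively by $N_G(Q)$. If $\ell\ne p$, then $m\ge|Q|$.
\end{lemma}
\begin{proof}
Over the algebraic closure of $F$, the module $V$ is a sum of linear characters of $Q$. The trivial character occurs, since $Q$ fixes $1$. Some non-trivial character occurs, since $Q$ is faithful. A linear group has equally many orbits on a finite vector space and on its dual, so $N_G(Q)$ is transitive on the non-trivial characters. Hence all $|Q|$ characters occur.
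\end{proof}

For an integer $a\ge1$, let $\nu(a)$ be the number of $k\in\{0,\ldots,a\}$ with $p\nmid\binom ak$. By Lucas' theorem, $\nu(a)=\prod_i(a_i+1)$, where the $a_i$ are the digits of $a$ in base $p$.

\begin{lemma}\label{lem_defining}
Suppose that $\bar G$ is of type {\rm(c)}, with $r$ a power of $p$. Then there is an integer $a$ with $1\le a\le r-1$ such that $\lambda^a\in Z$ for all $\lambda\in\F_r^\times$, and
\[
m\ge1+(d-1)(\nu(a)-1).
\]
\end{lemma}
\begin{proof}
Identify $X$ with $\PG(d-1,r)$. Choose a basis $e_1,\ldots,e_d$ of $\F_r^d$ such that $\la e_1\ra$ is the point $F\cdot1$, and regard the stabilizer of this point in $\PGL_d(r)$ as a subgroup of $G_1$. It contains $h_\lambda=\diag(\lambda,1,\ldots,1)$ for $\lambda\in\F_r^\times$. For $2\le j\le d$, let $v_j\in U$ represent the point $\la e_j\ra$. Then $h_\lambda$ multiplies $v_j$ by an element of $Z$, and this defines a character of $\F_r^\times$. The character does not depend on $j$, because $h_\lambda$ commutes with the permutation matrices that fix $e_1$. We write it as $\lambda\mapsto\lambda^{-a}$ with $1\le a\le r-1$.

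Let $V_j\le V$ be the $F$-span of the points of $\la e_1,\ldots,e_j\ra$. As $\dim V_1=1$, it suffices to prove that $\dim V_j/V_{j-1}\ge\nu(a)-1$ for $2\le j\le d$. Fix $j$. For $b\in\F_r$, let $\tau_b\in G_1$ correspond to the transvection that maps $e_j$ to $e_j+be_1$ and fixes the other $e_i$. Put $w(t)=\tau_t(v_j)\in V_j$ for $t\in\F_r$. Since $h_\lambda\tau_th_\lambda^{-1}=\tau_{\lambda t}$, we have
\begin{equation}\label{eqn_line}
\tau_b(w(t))=w(t+b),\qquad h_\lambda(w(t))=\lambda^{-a}w(\lambda t).
\end{equation}

We claim that some linear functional $c\colon V\to F$ satisfies $c(w(t))=t^a$ for all $t\in\F_r$. Start with a functional $c$ such that $c(1)=1$ and $c(v_j)=0$. After averaging over the $p'$-group $\{h_\lambda\}$, we may assume that $c\circ h_\lambda=c$ for all $\lambda$. Then \eqref{eqn_line} gives $c(w(t))=t^ac(w(1))$ for all $t$. If $c(w(1))\ne0$, we rescale $c$. Otherwise $1$ is not in the span of the $w(t)$. The vectors $1$ and $w(t)$ represent the points of the line $\la e_1,e_j\ra$, whose stabilizer in $G$ permutes these points transitively. So none of the vectors is in the span of the others, and the values of a functional on them can be prescribed arbitrarily in $F$. As $t^a\in F$, the claim follows.

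The element $\tau_b$ fixes every point of $\la e_1,\ldots,e_{j-1}\ra$, and its only eigenvalue on $V$ is $1$ because $\tau_b^p=1$. So it is trivial on $V_{j-1}$, and the functionals $c\circ\tau_b-c$ vanish on $V_{j-1}$. Their values at the vectors $w(t)$ form the matrix with $(b,t)$-entry
\[
(t+b)^a-t^a=\sum_{k=1}^a\binom ak b^kt^{a-k}.
\]
The functions $1,x,\ldots,x^{r-1}$ on $\F_r$ are linearly independent, so this matrix has rank $\nu(a)-1$. Hence $\dim V_j/V_{j-1}\ge\nu(a)-1$.
\end{proof}

\begin{proposition}\label{prop_primitive}
If $\bar G$ is of type {\rm(b), (c)} or {\rm(d)} on $X$, then $(n,q)$ is obtained from a pair in Examples \ref{exa_rep}--\ref{exa_golay} by Constructions \ref{con_lift} and \ref{con_ext}.
\end{proposition}
\begin{proof}
In each case that occurs we find a pair $(n',q')$ as in Lemma~\ref{lem_recog}. Recall that $N\ge4$ and that $m=\ord_N(q)$ divides $\varphi(N)$.

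Suppose first that $m>N/2$. Then $m=\varphi(N)$, so $N$ is odd and $q$ is a primitive root modulo $N$. Hence $N$ is a power of an odd prime $\ell$, and $\ell\nmid q-1$. Thus $n=N|Z|$ with coprime factors. If $N>\ell$, then $\ord_{n/\ell}(q)=\varphi(N/\ell)=m/\ell$, which is the excluded Example~\ref{exa_spaced}. So $N\ge5$ is prime and $p$ is a primitive root modulo $N$. We take $(n',q')=(N,p)$ from Example~\ref{exa_rep}. From now on, $m\le N/2$.

\smallskip
\emph{Type {\rm(b)}.} Here $m\le N-4$; for $N=6$ this follows from $m\mid\varphi(6)$. As $A_N$ is transitive on $m$-subsets, any $m$ points of $X$ are linearly independent. So an element of $G$ that fixes $m+1$ points is scalar. But a $3$-cycle fixes $N-3\ge m+1$ points, so this type does not occur.

\smallskip
\emph{Type {\rm(c)}.} The transvections with center $F\cdot1$ form an elementary abelian group of order $r^{d-1}>N/2$, and the point stabilizer is transitive on its non-identity elements. By Lemma~\ref{lem_cross}, $r$ is a power of $p$. Write $\F_r\cap F=\F_{r_0}$ and $r=r_0^s$. Then $N$ divides $q^{ds}-1$, so $m\le ds$. Take $a$ as in Lemma~\ref{lem_defining}. Since $\lambda^a\in\F_{r_0}$ for all $\lambda\in\F_r$, we have
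\[
a=a'(1+r_0+\cdots+r_0^{s-1})\quad\text{with }1\le a'\le r_0-1.
\]
Thus $\nu(a)=\nu(a')^s\ge2^s\ge2s$, and
\[
ds\ge m\ge1+(d-1)(2s-1)=ds+(d-2)(s-1)\ge ds.
\]
Equality holds throughout. Hence $m=ds$ and $\nu(a')=2$, and either $s=1$ or $s=d=2$. In particular $a'$ is a power of $p$. The norm from $\F_r$ to $\F_{r_0}$ is surjective, so the elements $\lambda^a$ fill $\F_{r_0}^\times$. Therefore $r_0-1$ divides $|Z|$, and we take $(n',q')=((r_0-1)N,r_0)$. This is Example~\ref{exa_whole} if $s=1$, and Example~\ref{exa_ovoid} if $s=d=2$.

\smallskip
\emph{Type {\rm(d)}.} We show that $p=3$ if $N=11$, and $p=2$ if $N=23$. Then $\ord_N(p)$ is a prime divisible by $m>1$, so it equals $m$, and we take $(n',q')=(N,p)$ from Example~\ref{exa_golay}. For $M_{11}$ and $M_{23}$, the value of $p$ follows from (P3) and Lemma~\ref{lem_cross}, since $9>11/2$ and $16>23/2$.

Let $\bar G=\PSL_2(11)$. The element $\bar\psi$ normalizes $\bar U$, so $m=5$ by (P4). Thus $11\nmid q-1$, and $U=P\times Z$ with $|P|=11$. For $g\in G$, let $\delta(g)$ be the product of the $Z$-components of the elements $g(x)$, $x\in P$. Then $\delta\colon G\to Z$ is a homomorphism, and it restricts to the bijection $z\mapsto z^{11}$ of $Z$. So its kernel $L$ is a complement to $Z$, of order $660$. It contains $P$ and the perfect group $G_1\cong A_5$, whence $L=PG_1$. Therefore $P$ is an $L$-orbit, on which $L$ acts as $\bar G$ acts on $X$.

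Consider the $L$-invariant biplane on $P$. The element $\psi\in L$ has order $5$, so it stabilizes one of the $11$ lines, say $B$. Then $\eta=\sum_{x\in B}x$ is fixed by $\psi$ and lies in $F$. The stabilizer of $B$ in $L$ fixes the vector $\eta=\eta\cdot1$, but it does not fix $1$ by (P4). Hence $\eta=0$. The lines are the translates of $B$, so every element of $P\setminus\{1\}$ is a quotient of two elements of $B$ in exactly two ways. In the field $V$ we obtain
\[
0=\eta\sum_{x\in B}x^{-1}=5+2\sum_{x\in P\setminus\{1\}}x=3,
\]
that is, $p=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
One direction is Proposition~\ref{prop_easy}. For the other, we use induction on the dimension $m$, over all alphabets of characteristic $p$ at once. Let $(n,q)$ be non-standard. We may assume that it is not covered by Example~\ref{exa_spaced}. If Proposition~\ref{prop_block}\,(1) holds, we apply the induction hypothesis to the pair of smaller dimension. If not, every block satisfies Proposition~\ref{prop_block}\,(2), and the result follows from Propositions \ref{prop_reduce} and \ref{prop_primitive}.
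\end{proof}

\section{Concluding remarks}\label{sec_remarks}

The proof also prescribes an order for the constructions. Lifting and extension are needed at most once each, directly after one of Examples \ref{exa_rep}--\ref{exa_golay}. Every other step is a descent or a tensor product, and strictly increases the dimension. A different normal form, which uses a more general descent, is given in \cite{FHLX2}.

Our argument still depends on the classification of finite simple groups, but only through Theorem~\ref{thm_cycle}. That theorem is applied to the action on a single minimal block. We do not know whether the linear structure of the code makes it possible to avoid it.

\begin{thebibliography}{99}

\bibitem{BK} R.~Bienert and B.~Klopsch, \emph{Automorphism groups of cyclic codes}, J. Algebraic Combin. \textbf{31} (2010), 33--52.

\bibitem{BN} O.~J.~Brison and J.~E.~Nogueira, \emph{Non-standard sequence subgroups in finite fields}, Finite Fields Appl. \textbf{16} (2010), 187--203.

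\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{Del} P.~Delsarte, \emph{On cyclic codes that are invariant under the general linear group}, IEEE Trans. Inform. Theory \textbf{16} (1970), 760--769.

\bibitem{FHLX} T.~Feng, H.~D.~L.~Hollmann, W.~Li and Q.~Xiang, \emph{The permutation automorphism groups of irreducible cyclic codes}, arXiv:2603.01904 (2026).

\bibitem{FHLX2} T.~Feng, H.~D.~L.~Hollmann, W.~Li and Q.~Xiang, \emph{A density theorem for non-standard irreducible cyclic codes}, arXiv:2611.00925 (2026).

\bibitem{Hol08} H.~D.~L.~Hollmann, \emph{Nonstandard linear recurring sequence subgroups in finite fields and automorphisms of cyclic codes}, arXiv:0807.0595 (2008).

\bibitem{Hol22} H.~D.~L.~Hollmann, \emph{Non-standard linear recurring sequence subgroups and automorphisms of irreducible cyclic codes}, arXiv:2202.07917 (2022).

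\bibitem{Jones} G.~A.~Jones, \emph{Cyclic regular subgroups of primitive permutation groups}, J. Group Theory \textbf{5} (2002), 403--407.

\bibitem{KLP} T.~Kasami, S.~Lin and W.~W.~Peterson, \emph{Some results on cyclic codes which are invariant under the affine group and their applications}, Inform. Control \textbf{11} (1967), 475--496.

\bibitem{LS} V.~Landazuri and G.~M.~Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{MP} M.~Muzychuk and I.~Ponomarenko, \emph{Finding a cycle base of a permutation group}, arXiv:1702.05292 (2017).

\bibitem{Wilson} R.~A.~Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
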